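\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\DeclareMathOperator{\rt}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\epsef}{\varepsilon^{\rm eff}}
\newcommand{\muef}{\mu^{\rm eff}}
\newcommand{\sres}{\sigma_{\rm res}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cvw}{\rightharpoonup}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1}\ }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stability and rates for 3D dielectric metamaterials]{Stability and convergence rates in the homogenization of 3D dielectric metamaterials}
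\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bounded $\eta$-periodic array of inclusions with permittivity $\eps_r/\eta^2$ is known to diffract, as $\eta\to0$, like a homogeneous magnetic body. This theorem of Bouchitt\'e, Bourel and Felbacq gives no rate, and it requires absorbing inclusions of simple topology. We allow inclusions of any topology, with or without losses. We show that the diffraction problem is uniformly stable if and only if the spectral parameter avoids a real set of collective resonances. Outside this set the fields converge at an algebraic rate. For a $C^2$ obstacle the rate is $\eta^{1/2}$ in $L^2$, which is optimal, and $\eta$ for the far field. For lossless inclusions we also prove that the far field converges in mean square with respect to $\eps_r$, on intervals which may meet the resonant set and on which the effective permeability may be negative.
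\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and description of the model}

\para{Physical background and recent mathematical progress.}
A particle of large refractive index carries resonant current loops at wavelengths much larger than its size. O'Brien and Pendry \cite{OP} proposed to build magnetic media from such particles, and the effect was proved for parallel rods in \cite{BF}. The three-dimensional theory is due to Bouchitt\'e, Bourel and Felbacq \cite{BBF}. They identified the effective permittivity and permeability of a bounded array and proved the strong two-scale convergence of the fields. In their theorem the inclusion is connected, its complement in the cell is simply connected, and $\Im\eps_r>0$. No error estimate is given.

These assumptions are kept by Verf\"urth \cite{V}, who allows variable coefficients and estimates the discretization error for the limit problem. Cherednichenko and Cooper \cite{CC1,CC2} study the two-scale limit of the corresponding resolvent and spectral problems. Nontrivial topologies were treated for metallic split rings in \cite{BS} and for perfect conductors in \cite{SU}.

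Error estimates are available in neighbouring situations. Suslina \cite{Su} obtained the rate $\eta^{1/2}$ for the Maxwell system in a bounded domain when the contrast is bounded. For scalar equations with high contrast, see \cite{CC3} in the whole space and \cite{DFJ} for scattering. Cao, Ghandriche and Sini \cite{CGS} estimate the far field of a cluster of dielectric nanoparticles by a point-interaction approximation, under conditions linking their size, their spacing and the frequency. We are not aware of a convergence rate for the model of \cite{BBF}.

\para{Our contribution.}
We improve the main theorem of \cite{BBF} in three directions.

-- We prove convergence rates, and we show that the $L^2$ rate is exact for $C^2$ obstacles.

-- We remove all topological assumptions. Rings, knots, links and hollow particles are allowed.

-- We treat lossless inclusions. We characterize the parameters for which the problem is uniformly stable, and we prove an averaged convergence of the far field which does not need this stability.

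The effective laws, and the idea of proving the a priori bound by contradiction, come from \cite{BBF} (see also \cite{BS}). Smoothing, flux correctors and duality are standard tools when the contrast is bounded \cite{ZP,G,Su}. With high contrast the usual cut-off near the boundary fails, because the electric field has to be of order $\eta$ in every inclusion. We enforce this constraint by a change of gauge in each cell.

\para{Notations.}
We set $Y=(-\frac12,\frac12)^3$, $Y^n_\eta=\eta(n+Y)$ for $n\in\Z^3$, and $\C^+=\{\Im z\ge0\}$. The subscript $\sharp$ indicates $Y$-periodicity. For periodic $G$ we write $G^\eta(x)=G(x/\eta)$ and $\langle G\rangle=\int_YG$. The product $b\cdot b'$ on $\C^3$ is bilinear, $(e_l)$ is the canonical basis, and operators act on matrices column by column. The norm of $L^2(D)$ is $\|\cdot\|_D$, or $\|\cdot\|$ if $D=\R^3$. The orthogonal projector of $L^2(\R^3)^3$ on divergence-free fields is $\mathbb P$. Constants $C$ do not depend on $\eta\in(0,1)$.

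\para{Geometrical assumptions.}
Let $\Omega$ and $\Sigma$ be nonempty bounded open sets with Lipschitz boundary, with $\Sigma\subset Y':=dY$ for some $d\in(0,1)$. Neither has to be connected. The inclusions occupy
\[
\Sigma_\eta=\bigcup_{n\in I_\eta}\eta(n+\Sigma),\qquad I_\eta=\{n\in\Z^3:\ Y_\eta^n\subset\Omega\}.
\]
We fix an arbitrary ball $B\Supset\Omega$.

\para{Constitutive parameters and scaling.}
The relative permeability is $1$. The relative permittivity $\eps_\eta$ equals $\eps_r/\eta^2$ in $\Sigma_\eta$, $\eps_e>0$ in $\Omega\setminus\Sigma_\eta$, and $1$ outside $\Omega$. The wave number $k>0$ is fixed, and our spectral parameter is
\[
z:=\eps_rk^2\in\C^+\setminus\{0\}.
\]

\para{Diffraction problem.}
The incident wave $U^{\rm inc}=(E^{\rm inc},H^{\rm inc})$ is an entire solution of the vacuum equations. After multiplying the magnetic field by $\sqrt{\mu_0/\eps_0}$, the total field $U_\eta=(E_\eta,H_\eta)$ solves
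\begin{equation}\label{Peta}
\rt E_\eta=ikH_\eta,\quad \rt H_\eta=-ik\eps_\eta E_\eta\quad\text{in }\R^3,\qquad U_\eta-U^{\rm inc}\text{ outgoing}.
\end{equation}
Here ``outgoing'' refers to the Silver--M\"uller condition. The far field $E^\infty_\eta\in L^2(S^2)^3$ is defined by $E_\eta-E^{\rm inc}\sim|x|^{-1}e^{ik|x|}E_\eta^\infty(x/|x|)$.

\section{Presentation of the results}

The limit field $U=(E,H)$, with far field $E^\infty$, will solve
\begin{equation}\label{P0}
\rt E=ik\mu H,\quad \rt H=-ik\eps E\quad\text{in }\R^3,\qquad U-U^{\rm inc}\text{ outgoing},
\end{equation}
where $(\eps,\mu)=(\epsef,\muef)$ in $\Omega$ and $(\eps,\mu)=(I_3,I_3)$ outside.

\subsection{Effective laws}
The following definitions agree with those of \cite{BBF} under the assumptions made there.

\para{Effective permittivity law.}
Let $\chi_l\in H^1_\sharp$ minimize $\int_Y|e_l+\nabla\chi|^2$ under the constraint $e_l+\nabla\chi=0$ in $\Sigma$. We set
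\[
Pe_l=e_l+\nabla\chi_l,\qquad \epsef=\eps_e\langle P^TP\rangle\ \ge\ \eps_eI_3 .
\]

\para{Effective permeability law.}
Let $Z_0$ be the space of divergence-free fields in $L^2(\R^3)^3$ which vanish outside $\Sigma$. Fields supported in $Y$ are identified with their periodic extensions when convenient. For $f\in Z_0$ let $\mm(f)=\frac12\int_\Sigma y\wedge f$, and let $\Gamma f\in (H^1_\sharp)^3$ be the divergence-free field with curl $f$ and mean $\mm(f)$. Viewing $\Gamma$ as a map into $L^2(Y)^3$, the operator $\Gamma^*\Gamma$ is real, compact and positive on $Z_0$. Let $(f_q)$ be a real orthonormal eigenbasis, with eigenvalues $\alpha_q$, and let $\mm_q=\mm(f_q)$. If $z\alpha_q\ne1$ for all $q$, we define for $b\in\C^3$
\begin{equation}\label{mu}
Jb=\sum_q\frac{z\,(b\cdot\mm_q)}{1-z\alpha_q}\,f_q,\qquad Qb=b+\Gamma Jb,\qquad
\muef=\langle Q\rangle=I_3+\sum_q\frac{z\,\mm_q\otimes\mm_q}{1-z\alpha_q}.
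\end{equation}
The $\mm_q$ span $\R^3$, since $\mm(\rt(\varphi b))=b\int\varphi$ for $\varphi\in C_c^\infty(\Sigma)$. Hence $\Im\muef$ is positive definite when $\Im z>0$.

\subsection{Stability and collective resonances}
Let $\HH=H(\rt,B)$. For $F\in\HH$, let $F^{\rm ext}$ be the outgoing vacuum electric field outside $B$ with the same tangential trace as $F$, and let $\mathcal FF$ be its far field. With $\nu$ the outer normal, put $\tau(F,\Phi)=\int_{\partial B}(\nu\wedge\rt F^{\rm ext})\cdot\Phi$. This bilinear form is symmetric and bounded, depends only on the tangential traces, and satisfies
\begin{equation}\label{tau}
\Im\tau(F,\bar F)=-k\|\mathcal FF\|_{S^2}^2 ;
\end{equation}
see \cite[Ch.~9, 10]{Monk}. We introduce the symmetric forms
\begin{align*}
a_\eta(F,\Phi)&=\int_B(\rt F\cdot\rt\Phi-k^2\eps_\eta F\cdot\Phi)+\tau(F,\Phi),\\
a_0(F,\Phi)&=\int_B(\mu^{-1}\rt F\cdot\rt\Phi-k^2\eps F\cdot\Phi)+\tau(F,\Phi).
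\end{align*}
Problems \eqref{Peta} and \eqref{P0} read $a_\eta(E_\eta,\cdot)=\ell^{\rm inc}$ and $a_0(E,\cdot)=\ell^{\rm inc}$, where
\[
\ell^{\rm inc}(\Phi)=\tau(E^{\rm inc},\Phi)-\int_{\partial B}(\nu\wedge\rt E^{\rm inc})\cdot\Phi .
\]
A form is called \emph{invertible} if it induces an isomorphism $\HH\to\HH'$.

\begin{definition}
The value $z$ is \emph{admissible} if $z\alpha_q\neq1$ for all $q$ and $\muef\xi\cdot\xi\ne0$ for all $\xi\in\R^3\setminus\{0\}$. (Then $\muef$ is invertible.) It is \emph{regular} if, in addition, $a_0$ is invertible.
\end{definition}

The forms $a_\eta$ are uniformly bounded for the energy norm
\[
\|F\|_\eta^2=\|F\|_\HH^2+\eta^{-2}\|F\|_{\Sigma_\eta}^2 .
\]
We write $\|\cdot\|_\eta^*$ for the dual norm, and $c_\eta(z)\in(0,\infty]$ for the best constant in
\[
\|F\|_\eta\le c_\eta(z)\,\|a_\eta(F,\cdot)\|^*_\eta\qquad(F\in\HH).
\]
By symmetry, $a_\eta$ is invertible whenever $c_\eta(z)<\infty$.

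Let $Z_\eta$ be the space of divergence-free fields in $L^2(\R^3)^3$ which vanish outside $\Sigma_\eta$, and let $\Pi_\eta$ be the orthogonal projector of $L^2(\Sigma_\eta)^3$ on $Z_\eta$. The magnetostatic interaction of the currents $j\in Z_\eta$ is described by
\[
\Gamma_\eta j=\eta^{-1}\rt(-\Delta)^{-1}j\in L^2(\R^3)^3,\qquad K_\eta=\Gamma_\eta^*\Gamma_\eta=\eta^{-2}\Pi_\eta(-\Delta)^{-1}.
\]
The analogue for one isolated inclusion is the compact operator $K_\Sigma=\Pi(-\Delta)^{-1}$ on $Z_0$, where $\Pi$ projects $L^2(\Sigma)^3$ on $Z_0$.

\begin{definition}\label{defres}
The \emph{resonant set} $\sres$ consists of those $z$ for which there exist, along some sequence $\eta\to0$, currents $j_\eta\in Z_\eta$ such that
\[
\|j_\eta\|=1,\qquad\|j_\eta-zK_\eta j_\eta\|\to0,\qquad\Gamma_\eta j_\eta\cvw0\ \text{ in }L^2(\R^3)^3 .
\]
\end{definition}

This set depends only on $\Omega$ and $\Sigma$. It is a variant of the limiting essential spectrum of \cite{BBL}, and it plays the role of the Bloch and boundary layer spectra of \cite{AC}.

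\begin{theorem}\label{stab}
\begin{enumerate}
\item[(i)] $\limsup_{\eta\to0}c_\eta(z)<\infty$ if and only if $z\notin\sres$.
\item[(ii)] The set $\sres$ lies in the real half-line $[2\pi^2/d^2,\infty)$ and contains every non-admissible value.
\item[(iii)] If $d\le\frac14$, every $z\in\sres$ satisfies $\dist(1/z,\operatorname{spec}K_\Sigma)\le C_0d^5$, where $C_0$ is an absolute constant.
\end{enumerate}
\end{theorem}

Thus $z\notin\sres$ for all absorbing inclusions, for all real $\eps_r<0$, and for $0<\eps_rk^2<2\pi^2/d^2$. For an inclusion of fixed shape and size $d$, the eigenvalues of $K_\Sigma$ scale like $d^2$. So for small $d$, (iii) gives further lossless ranges between successive Mie resonances.

\subsection{Main convergence result}
Let $[U]_\eta$ be equal to the mean of $U$ on each cell $Y^n_\eta$, $n\in I_\eta$, and to $0$ elsewhere. The two-scale approximation is
\begin{equation}\label{U0}
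U^0_\eta=\big(P^\eta[E]_\eta,\ Q^\eta[H]_\eta\big)\ \text{ in }\Omega,\qquad U^0_\eta=U\ \text{ outside }\Omega .
\end{equation}

\begin{theorem}\label{main}
Let $z\notin\sres$. Then $z$ is regular. For small $\eta$, problem \eqref{Peta} has a unique solution, and the following holds.
\begin{enumerate}
\item[(i)] There is $s>0$ such that $\|U_\eta-U_\eta^0\|_B\le C\eta^s$.
\item[(ii)] If $\partial\Omega$ is $C^2$, then for every open set $O\Subset\R^3\setminus\overline\Omega$ and every integer $m\ge0$,
\[
\|U_\eta-U^0_\eta\|_B\le C\eta^{1/2},\qquad
\|U_\eta-U\|_{C^m(\overline O)}+\|E^\infty_\eta-E^\infty\|_{S^2}\le C\eta .
\]
The first estimate remains true if the averages $[\,\cdot\,]_\eta$ are omitted in \eqref{U0}.
\item[(iii)] Let $\partial\Omega$ be $C^2$ and $U^{\rm inc}\ne0$. If $\Im z>0$, or if $U^{\rm inc}$ is a plane wave, there is $c>0$ such that
\[
\|E_\eta-E\|_{B\setminus\Omega}\ge c\,\eta^{1/2}.
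\]
\end{enumerate}
\end{theorem}

\begin{remark}
Assertion (i) implies the strong two-scale convergence proved in \cite{BBF}, and also the convergence in $C^m(\overline O)$ by interior estimates. We use averages because, on rough domains, a product such as $P^\eta E$ is a priori only integrable. They can be omitted in (i) when $P$ and $Q$ are bounded. The lower bound (iii) involves only the exterior field, so no other choice of correctors inside $\Omega$ can improve the exponent $1/2$.
\end{remark}

\begin{remark}
Three magnetic shape fields $Qe_l$ suffice for every topology, although a remark in \cite[\S5.2]{BBF} suggests a fourth one for a ring. The field threading the ring is generated by a current in $Z_0$, and \eqref{mu} fixes its amplitude.
\end{remark}

\subsection{Vanishing losses and band gaps}
The next result assumes only that the limit problem is well posed. It makes no reference to $\sres$.

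\begin{theorem}\label{lossless}
Let $\partial\Omega$ be $C^2$ and let $\eta$ be small.
\begin{enumerate}
\item[(i)] Let $\Lambda\subset\C^+$ be a compact set of regular values. Uniformly for $z\in\Lambda$ with $\Im z>0$,
\[
\|U_\eta-U_\eta^0\|_B\le C\,\frac{\eta^{1/2}}{\Im z},\qquad
\|U_\eta-U\|_{C^m(\overline O)}+\|E^\infty_\eta-E^\infty\|_{S^2}\le C\,\frac{\eta}{\Im z}.
\]
\item[(ii)] If $[z_1,z_2]\subset(0,\infty)$ consists of regular values, then
\[
\int_{z_1}^{z_2}\|E_\eta^\infty(z)-E^\infty(z)\|_{S^2}^2\,dz\le C\eta .
\]
\end{enumerate}
\end{theorem}

Suppose for instance that $\partial\Omega$ is smooth and that $\Sigma$ has the symmetries of the cube, so that $\muef$ is scalar. By Lemma \ref{volume} below, every $z>0$ is then regular, except possibly on the discrete set where $z\alpha_q=1$ or $\muef\in\{0,-1\}$. Hence (ii) justifies a negative real permeability for inclusions with no absorption at all.

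We do not claim that the far-field rates are optimal. Also, the instability for $z\in\sres$ concerns general sources. We do not decide whether the interior fields converge for a given incident wave at such a value.

\section{Preliminary background}

\subsection{Three constructions on the cell}
Fix $\theta\in C_c^\infty(Y)$ with $\theta=1$ on $Y'$.

\begin{lemma}\label{cell}
\begin{enumerate}
\item[(a)] There is a linear map $M:Z_0\to H_0(\rt,Y')$ such that $\rt Mf=f$, $\|Mf\|_Y^2\le\frac{d^2}{2\pi^2}\|f\|_\Sigma^2$, and $\Gamma f-Mf\in\nabla H^1_\sharp$.
\item[(b)] Every $u\in L^2(\Sigma)^3$ can be written $u=\Pi u+\nabla p$ in $\Sigma$, where $p\in H^1_0(Y)$ depends linearly on $u$ and $\|\nabla p\|_Y\le C\|\nabla p\|_\Sigma$.
\item[(c)] There are linear maps $T$ on $H(\rt,Y)$ and $\mathcal A:\rt H(\rt,Y)\to H(\rt,Y)$, both bounded for the $L^2$ norms, such that $\rt\mathcal Ag=g$ and
\[
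TF-F\in\nabla H^1_0(Y),\qquad TF=\mathcal A(\rt F)\ \text{ in }Y'.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use the standard vector potentials on a cube \cite[\S3]{ABDG}.

(a) Let $Mf$ be the potential of $f$ in $H_0(\rt,Y')$ which is divergence-free in $Y'$, extended by zero. The bound holds because the first Maxwell eigenvalue of a cubic cavity of side $d$ is $2\pi^2/d^2$. Testing $\rt Mf=f$ with $b\wedge y$ gives $\langle Mf\rangle=\mm(f)$. Thus $\Gamma f-Mf$ is periodic and curl-free with zero mean.

(b) The orthogonal complement of $Z_0$ in $L^2(\Sigma)^3$ is $\nabla H^1(\Sigma)$, whatever the topology. Normalize $p$ to have zero mean on each of the finitely many components of $\Sigma$, and extend it.

(c) Let $\nabla p$, with $p\in H^1(Y)$ of zero mean, be the orthogonal projection of $F$ on gradients. The field $F-\nabla p$ is divergence-free with zero normal trace. It is therefore determined and bounded by $\rt F$, and we call it $\mathcal A(\rt F)$. Put $TF=F-\nabla(\theta p)$.
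\end{proof}

We rescale these constructions to each cell $Y_\eta^n$, $n\in I_\eta$. By (a), every $j\in Z_\eta$ can be written
\begin{equation}\label{magn}
j=\eta\rt m,\qquad\|m\|^2\le\tfrac{d^2}{2\pi^2}\|j\|^2,\qquad\text{and then}\quad\Gamma_\eta j=\mathbb Pm,
\end{equation}
where $m$ vanishes outside the cubes $\eta(n+Y')$. By (b), every $u\in L^2(\Sigma_\eta)^3$ satisfies
\begin{equation}\label{split}
u=\Pi_\eta u+\nabla p\ \text{ in }\Sigma_\eta,\qquad p\in H^1_0(\Omega),\qquad\|\nabla p\|\le C\|\nabla p\|_{\Sigma_\eta}.
\end{equation}
Finally, let $T_\eta$ act as $T$ on $F(\eta(n+\cdot))$ in each of these cells, and as the identity elsewhere. Then
\begin{equation}\label{gauge}
T_\eta F-F\in\nabla H_0^1(\Omega),\qquad\|T_\eta F\|_B\le C\|F\|_B,\qquad\|T_\eta F\|_\eta\le C\|F\|_\HH .
\end{equation}

\subsection{A smoothing operator which is constant on the inclusions}
By mollifying $1_Y$ we get $\varpi\in C_c^\infty(2Y)$ with $\varpi\ge0$, $\varpi=1$ on $Y'$ and $\sum_n\varpi(\cdot-n)=1$. Let $V\in L^2(\Omega)$ be scalar or vector valued, and let $V_n$ be the value of $[V]_\eta$ on $Y^n_\eta$. The function
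\[
S_\eta V(x)=\sum_{n:\ \eta(n+3Y)\subset\Omega}V_n\,\varpi(x/\eta-n)
\]
belongs to $C_c^\infty(\Omega)$. It is constant on each cube $\eta(n+Y')$, and vanishes there if $n\notin I_\eta$.

Put $\hat Y^n_\eta=\eta(n+5Y)$, and call $n$ \emph{inner} if $\hat Y^n_\eta\subset\Omega$. We define
\[
\delta_n(V)=\begin{cases}\|V-V_n\|_{\hat Y_\eta^n}+\eta\|V\|_{\hat Y^n_\eta}&\text{if $n$ is inner},\\ \|V\|_{\hat Y^n_\eta\cap\Omega}&\text{otherwise},\end{cases}
\qquad\omega_\eta(V)^2=\sum_n\delta_n(V)^2 .
\]
Once $V$ is fixed, $f\approx g$ means that $\|f-g\|_{Y^n_\eta\cap\Omega}\le C\delta_n(V)$ for all $n$. We use the same notation on subsets of $\Omega$.

\begin{lemma}\label{smooth}
For every $G\in L^2_\sharp$,
\[
V\approx[V]_\eta,\quad\eta V\approx0,\quad G^\eta S_\eta V\approx G^\eta[V]_\eta,\quad\eta G^\eta S_\eta V\approx0,\quad\eta G^\eta\nabla S_\eta V\approx0 .
\]
Moreover $\omega_\eta(V)\to0$, and $\omega_\eta(V)\le C\eta^s\|V\|_{H^s(\Omega)}$ for $0\le s<\frac12$. If $V\in H^1(\Omega)$, then
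\begin{equation}\label{layer}
\sum_{n\ \rm inner}\delta_n(V)^2\le C\eta^2\|V\|^2_{H^1(\Omega)},\qquad\sum_{n\ \rm not\ inner}\delta_n(V)^2\le C\eta\|V\|_{H^1(\Omega)}^2 .
\end{equation}
\end{lemma}

\begin{proof}
On $Y^n_\eta$, the function $S_\eta V$ involves only the means over adjacent cells, and their weights add up to $1$ if $n$ is inner. Hence on this cell
\[
|S_\eta V-V_n|+\eta|S_\eta V|+\eta|\nabla S_\eta V|\le C\eta^{-3/2}\delta_n(V),
\]
which gives the first line. The first bound in \eqref{layer} is Poincar\'e's inequality. The second is the usual estimate in a boundary strip of width $C\eta$, and it improves to $C\eta^2$ on $H^1_0(\Omega)$. So the seminorm $\omega_\eta$ is $O(1)$ on $L^2(\Omega)$ and $O(\eta)$ on $H_0^1(\Omega)$. We conclude by density and interpolation.
\end{proof}

\subsection{Uniqueness and regularity for the limit problem}

\begin{lemma}\label{unique}
Let $z$ be admissible. A solution of the two equations in \eqref{P0} which vanishes on a nonempty open set vanishes everywhere. Moreover $a_0(F,\cdot)=0$ implies $F=0$.
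\end{lemma}

\begin{proof}
Complete the constant coefficient system by $\dv(\epsef E)=\dv(\muef H)=0$. By admissibility its principal symbol is injective, so its solutions are analytic. The same holds in the vacuum. We cross the interface as in \cite{BCT}. If a solution vanishes on one side of $\partial\Omega$ near a point, it solves the system of the other side in a full neighbourhood of that point, so it vanishes there. This proves the first claim.

If $a_0(F,\cdot)=0$, then $F^{\rm ext}$ extends $F$ to a solution in $\R^3$. Since $\Im\muef\ge0$, the identity $\Im a_0(F,\bar F)=0$ and \eqref{tau} give $\mathcal FF=0$. Rellich's lemma gives $F^{\rm ext}=0$, hence $F=0$.
\end{proof}

When $\mu=1$ and the permittivity is positive and piecewise constant, the Fredholm alternative holds \cite[Ch.~10]{Monk}, and the same uniqueness proof applies. Therefore the vacuum form $a_{\rm vac}$ is invertible, and so is $a_\eta$ for every real $z>0$.

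We also need the volume integral equation. Let $G_k(x)=e^{ik|x|}/(4\pi|x|)$. For $g=(g_1,g_2)\in L^2(\Omega)^6$, extended by zero, let $\mathcal Gg$ be the restriction to $\Omega$ of
\[
\big((k^2+\nabla\dv)G_k*g_1+ik\rt G_k*g_2,\ \ (k^2+\nabla\dv)G_k*g_2-ik\rt G_k*g_1\big).
\]
This pair is the outgoing solution of $\rt E=ik(H+g_2)$, $\rt H=-ik(E+g_1)$. With $\Theta=\operatorname{diag}(\epsef-I_3,\muef-I_3)$, problem \eqref{P0} becomes $(1-\mathcal G\Theta)U=U^{\rm inc}$ in $\Omega$.

\begin{lemma}\label{volume}
Let $z$ be admissible.
\begin{enumerate}
\item[(i)] If $z$ is regular, then $U\in H^s(\Omega)^6$ for some $s\in(0,\frac12)$.
\item[(ii)] If $\partial\Omega$ is smooth and $\muef$ is a real scalar different from $-1$, then $z$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g=\Theta f$. The equation $(1-\mathcal G\Theta)V=f$ says that $V-f$ extends to an outgoing solution of the homogenized system with sources $g$. Its electric part $F$ is characterized by
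\[
a_0(F,\Phi)=\int_\Omega(k^2g_1\cdot\Phi+ik\mu^{-1}g_2\cdot\rt\Phi)\qquad(\Phi\in\HH).
\]
So $1-\mathcal G\Theta$ is injective on $L^2(\Omega)^6$, and it is invertible if $z$ is regular. The converse also holds. Indeed, if $a_{\rm vac}(F_0,\cdot)=\ell$, then $a_0(F_0+F,\cdot)=\ell$ is the above equation with $f=(F_0,\rt F_0/(ik))$.

(i) For $|s|<\frac12$, extension by zero is bounded from $H^s(\Omega)$ to $H^s(\R^3)$, and convolution with $G_k$ gains two derivatives locally. Thus $1-\mathcal G\Theta$ is bounded on the complex interpolation scale $H^s(\Omega)^6$, $|s|\le\frac14$. By \v Sne\u\i berg's theorem \cite{Sn}, the interior parameters of such a scale at which an operator is invertible form an open set. Here this set contains $s=0$, and $U^{\rm inc}$ is smooth.

(ii) Let $\mathcal N=1_\Omega(1-\mathbb P)1_\Omega$. Up to a compact operator, $1-\mathcal G\Theta$ is block diagonal, with blocks $1+\mathcal N(\epsef-I_3)$ and $1+(\muef-1)\mathcal N$. The first is invertible, since it represents a coercive electrostatic problem. On a smooth domain the self-adjoint operator $\mathcal N$ has essential spectrum $\{0,\frac12,1\}$ \cite{FP,CDS}. As $\muef\notin\{0,-1\}$, the second block is Fredholm of index zero. Injectivity concludes the proof.
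\end{proof}

\begin{lemma}\label{H1}
Let $z$ be regular and let $\partial\Omega$ be $C^2$. Let $\mathcal V$ be open with $\Omega\Subset\mathcal V\Subset B$, and let $\ell\in\HH'$ vanish on fields compactly supported in $\mathcal V$. If $a_0(F,\cdot)=\ell$, then $F$ and $\rt F$ are $H^1$ in $\Omega$ and in an exterior neighbourhood of $\partial\Omega$, with norms at most $C\|\ell\|_{\HH'}$.
\end{lemma}

\begin{proof}
We use Nirenberg's difference quotients. Let $X\in C^1_c(\mathcal V;\R^3)$ be tangent to $\partial\Omega$, with flow $g_t$, and put $\Phi^t=(Dg_t)^T\,\Phi\circ g_t$. Then
\[
\rt\Phi^t=\det(Dg_t)\,(Dg_t)^{-1}(\rt\Phi)\circ g_t,\qquad\ell(\Phi^t)=\ell(\Phi).
\]
The flow preserves $\Omega$, and $Dg_t=I_3+O(t)$. A change of variables gives
\[
|a_0(F^t-F,\Phi^t)|=|a_0(F^t,\Phi^t)-a_0(F,\Phi)|\le C|t|\,\|F\|_\HH\|\Phi\|_\HH .
\]
Since $a_0$ is invertible, $\|F^t-F\|_\HH\le C|t|\,\|\ell\|_{\HH'}$.

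The fields $F$ and $\Psi=\mu^{-1}\rt F$ are smooth in $\mathcal V\setminus\partial\Omega$. By Fatou's lemma their derivatives along $X$ are bounded in $L^2$ by $C\|\ell\|_{\HH'}$. This controls all interior and tangential derivatives. Extend the unit normal $\nu$ to a $C^1$ field near $\partial\Omega$. On either side, the equations $\rt\Psi=k^2\eps F$ and $\dv(\mu\Psi)=0$ control $\nu\wedge\partial_\nu\Psi$ and $\nu\cdot\mu\partial_\nu\Psi$. As $\mu\nu\cdot\nu\ne0$, they control $\partial_\nu\Psi$. In the same way $\rt F=\mu\Psi$ and $\dv(\eps F)=0$ control $\partial_\nu F$.
\end{proof}

\section{Two-scale analysis of the electromagnetic field}

Let $w=b+\Gamma f$ with $b\in\C^3$ and $f\in Z_0$. The magnetic cell equation is
\begin{equation}\label{celleq}
\int_\Sigma f\cdot g=z\int_Yw\cdot Mg\qquad\text{for all }g\in Z_0 .
\end{equation}
Since $\dv w=0$, we may replace $Mg$ by $\Gamma g$. So \eqref{celleq} means that $(1-z\alpha_q)\int_\Sigma f\cdot f_q=z\,b\cdot\mm_q$ for all $q$. In this section $z$ is admissible, and the solution is $f=Jb$, $w=Qb$.

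\subsection{Correctors}

\begin{lemma}\label{corr}
There exist $\phi_l,\psi_l\in H^1_\sharp$, and matrices $W,N$ which lie in $L^2_\sharp$ together with their curls, such that
\begin{align}
&Pe_l=Te_l+\nabla\phi_l,&&\nabla\phi_l=0\ \text{ in }\Sigma,\label{c1}\\
&Qe_l=e_l+MJe_l+\nabla\psi_l,\label{c2}\\
&\rt W=Q-\muef,&&Wb+\mathcal A(\muef b)=z^{-1}Jb\ \text{ in }\Sigma\quad(b\in\C^3),\label{c3}\\
&\rt N=\eps_eP-\epsef\ \text{ in }Y\setminus\Sigma .\label{c4}
\end{align}
\end{lemma}

\begin{proof}
Take $\phi_l=\chi_l+\theta y_l$ for \eqref{c1}. Lemma \ref{cell}(a) gives \eqref{c2}.

The field $Qb-\muef b$ is divergence-free with zero mean, so it is the curl of some $W_0\in(H^1_\sharp)^3$. Then $A=W_0+\mathcal A(\muef b)$ has curl $Qb$ in $Y$. For $g\in Z_0$, \eqref{celleq} gives
\[
\int_\Sigma A\cdot g=\int_YQb\cdot Mg=z^{-1}\int_\Sigma Jb\cdot g .
\]
By Lemma \ref{cell}(b), $z^{-1}Jb-A=\nabla p$ in $\Sigma$ for some $p\in H_0^1(Y)$. We obtain \eqref{c3} with $Wb=W_0+\nabla p$.

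By minimality of $\chi_l$, the functional $\varphi\mapsto\eps_e\int_YPb\cdot\nabla\varphi$ on $H^1_\sharp$ vanishes when $\nabla\varphi=0$ in $\Sigma$. By Lemma \ref{cell}(b) it is then bounded by $C\|\nabla\varphi\|_\Sigma$. So it equals $-\int_\Sigma r\cdot\nabla\varphi$ for some $r\in L^2(\Sigma)^3$, and $D=\eps_ePb+1_\Sigma r$ is periodic and divergence-free. Its mean is $\epsef b$, because $\langle D\rangle\cdot e_l=\langle D\cdot Pe_l\rangle$ and $P=0$ in $\Sigma$. We obtain \eqref{c4} by letting $Nb$ be a periodic vector potential of $D-\epsef b$.
\end{proof}

\subsection{Oscillating test fields}
Given $\Phi\in\HH$, put $\Psi=\mu^{-1}\rt\Phi$, $V_\Phi=(\Phi,\Psi)|_\Omega$, $u=S_\eta\Phi$ and $v=S_\eta\Psi$. We define
\[
R_\eta\Phi=T_\eta\Phi+\eta\nabla(\phi^\eta\cdot u)+\eta W^\eta v .
\]
This field belongs to $\HH$ and equals $\Phi$ outside $\Omega$. Below, $\approx$ refers to $V_\Phi$, and $\|\cdot\|_{\eta,n}$ is the norm $\|\cdot\|_\eta$ with all integrals restricted to $Y_\eta^n\cap\Omega$.

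\begin{proposition}\label{key}
We have
\begin{equation}\label{R}
R_\eta\Phi\approx P^\eta[\Phi]_\eta,\qquad\rt R_\eta\Phi\approx Q^\eta[\Psi]_\eta,\qquad z\eta^{-1}R_\eta\Phi\approx J^\eta[\Psi]_\eta\ \text{ in }\Sigma_\eta .
\end{equation}
In particular
\begin{equation}\label{Rloc}
\|R_\eta\Phi\|_{\eta,n}\le C\|V_\Phi\|_{\hat Y^n_\eta\cap\Omega},\qquad\|R_\eta\Phi\|_\eta\le C\|\Phi\|_\HH .
\end{equation}
Moreover, for all $F\in\HH$,
\begin{equation}\label{cons}
|a_\eta(F,R_\eta\Phi)-a_0(F,\Phi)|\le C\sum_n\delta_n(V_\Phi)\|F\|_{\eta,n}\le C\omega_\eta(V_\Phi)\|F\|_\eta .
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{smooth} is used throughout. In a cell with $n\in I_\eta$, the $L^2$ bound on $T$ gives $T_\eta\Phi\approx T_\eta\Phi_n$. In the other cells $T_\eta\Phi=\Phi\approx0$. With \eqref{c1} we get the first relation in \eqref{R}. Next, by \eqref{c3},
\[
\rt R_\eta\Phi=\muef\Psi+(Q^\eta-\muef)v+\eta\sum_l\nabla v_l\wedge W^\eta e_l\approx Q^\eta[\Psi]_\eta\quad\text{in }\Omega .
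\]
On the inclusion $\eta(n+\Sigma)$ we have $\nabla(\phi^\eta\cdot u)=0$, since $u$ is constant and $\nabla\phi_l=0$. There $\eta^{-1}T_\eta\Phi$ is the rescaling of $\mathcal A\big(\muef\Psi(\eta(n+\cdot))\big)$. As $\mathcal A$ is bounded, we may replace $\Psi$ by $\Psi_n$ with an error at most $C\delta_n$. The third relation then follows from \eqref{c3}. These relations imply \eqref{Rloc}.

To prove \eqref{cons} we introduce the magnetic corrector
\[
\Xi=(MJ)^\eta v+\eta\nabla(\psi^\eta\cdot v)+k^2\eta N^\eta u ,
\]
which has compact support in $\Omega$. Since $v$ is constant on the cubes which carry $(MJ)^\eta$,
\[
\rt\Xi=\eta^{-1}J^\eta v+k^2(\rt N)^\eta u+k^2\eta\sum_l\nabla u_l\wedge N^\eta e_l .
\]
The boundary terms in the two forms coincide. Using $\int\rt F\cdot\Xi=\int F\cdot\rt\Xi$, we find
\[
a_\eta(F,R_\eta\Phi)-a_0(F,\Phi)=\int_\Omega(\rt F\cdot r_1+F\cdot r_2),
\]
where
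\[
r_1=\rt R_\eta\Phi-\Psi-\Xi,\qquad r_2=\rt\Xi-k^2\eps_\eta R_\eta\Phi+k^2\epsef\Phi .
\]
By \eqref{c2} we have $\Psi+\Xi\approx Q^\eta[\Psi]_\eta$, so $r_1\approx0$. In $\Omega\setminus\Sigma_\eta$ we have $J^\eta v=0$, and \eqref{c4} gives
\[
k^{-2}r_2\approx(\eps_eP^\eta-\epsef)[\Phi]_\eta-\eps_eP^\eta[\Phi]_\eta+\epsef[\Phi]_\eta=0 .
\]
In $\Sigma_\eta$ we have $\eta r_2\approx J^\eta[\Psi]_\eta-z\eta^{-1}R_\eta\Phi\approx0$, and the factor $\eta^{-1}$ is absorbed by the energy norm of $F$. The Cauchy--Schwarz inequality in each cell gives \eqref{cons}.
\end{proof}

\subsection{Error bounds in terms of the stability constant}

\begin{proposition}\label{error}
Let $z$ be regular and $c_\eta=c_\eta(z)<\infty$. Then
\begin{equation}\label{err1}
\|E_\eta-R_\eta E\|_\eta+\|U_\eta-U^0_\eta\|_B\le C(1+c_\eta)\,\omega_\eta(U).
\end{equation}
If $\partial\Omega$ is $C^2$, then $\omega_\eta(U)\le C\eta^{1/2}$ and
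\begin{equation}\label{err2}
\|U_\eta-U\|_{C^m(\overline O)}+\|E^\infty_\eta-E^\infty\|_{S^2}\le C(1+c_\eta)\,\eta .
\end{equation}
The constants are uniform on compact sets of regular values.
\end{proposition}

\begin{proof}
Let $\ell\in\HH'$ and $a_\eta(F_\eta,\cdot)=a_0(F,\cdot)=\ell$. By symmetry,
\begin{equation}\label{erreq}
a_\eta(\Phi,F_\eta-R_\eta F)=a_0(\Phi,F)-a_\eta(\Phi,R_\eta F)\qquad(\Phi\in\HH).
\end{equation}
Hence \eqref{cons} gives
\begin{equation}\label{errgen}
\|F_\eta-R_\eta F\|_\eta\le Cc_\eta\,\omega_\eta(V_F).
\end{equation}
For $\ell=\ell^{\rm inc}$ we have $V_E=(E,ikH)$, and \eqref{err1} follows from \eqref{errgen} and \eqref{R}. If $\partial\Omega$ is $C^2$, Lemma \ref{H1} and \eqref{layer} give $\omega_\eta(U)\le C\eta^{1/2}$.

For \eqref{err2} we argue by duality. Let $O'\Subset B\setminus\overline\Omega$ be open, and take $\ell(\Phi)=\int_{O'}g\cdot\Phi$ with $\|g\|_{O'}=1$. Then $\|F_\eta\|_\eta\le c_\eta$, and $\|V_F\|_{H^1(\Omega)}\le C$ by Lemma \ref{H1}. From \eqref{errgen}, \eqref{Rloc} and \eqref{layer} we get
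\[
\sum_{n\ \rm not\ inner}\|F_\eta\|_{\eta,n}^2\le C(1+c_\eta)^2\eta .
\]
Now apply \eqref{erreq} to the pair $E_\eta,E$, with $\Phi=F_\eta$. By \eqref{cons},
\[
\Big|\int_{O'}g\cdot(E_\eta-E)\Big|=|a_\eta(F_\eta,E_\eta-R_\eta E)|\le C\sum_n\delta_n(V_E)\|F_\eta\|_{\eta,n}.
\]
By \eqref{layer}, the inner cells contribute at most $C\eta\,c_\eta$, and the others at most $C\eta^{1/2}(1+c_\eta)\eta^{1/2}$. This bounds $\|E_\eta-E\|_{O'}$. The difference $U_\eta-U$ is an outgoing vacuum solution outside $\overline\Omega$. Interior estimates and the Stratton--Chu formula on a sphere between $\Omega$ and $\partial B$ therefore give \eqref{err2}.

The constants depend on $z$ only through $|z|^{\pm1}$, the norms of the cell fields, $(\muef)^{-1}$, $\min_{|\xi|=1}|\muef\xi\cdot\xi|$, and the inverse of $a_0$. This gives the uniformity.
\end{proof}

\section{Spectral description of stability}

In this section we prove Theorem \ref{stab}.

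\subsection{Location of the resonant set}

\begin{proof}[Proof of Theorem \ref{stab}(ii)]
By \eqref{magn}, $0\le K_\eta\le d^2/(2\pi^2)$. This gives $\sres\subset[2\pi^2/d^2,\infty)$.

Let $z$ be non-admissible. There are a real unit vector $\xi$ and a solution $w=t\xi+\Gamma f$ of \eqref{celleq} such that $f\ne0$ and $\beta:=\langle w\rangle$ satisfies $\beta\cdot\xi=0$. Indeed, if $z\alpha_q=1$, take $t=0$, $f=f_q$ and $\xi\perp\mm_q$. Otherwise take $\xi$ with $\muef\xi\cdot\xi=0$, $t=1$ and $f=J\xi$; here $f\neq0$ because $\muef\xi\ne\xi$. With periodic $H^1$ functions $\psi$ and $A$, we can write
\[
w=t\xi+Mf+\nabla\psi=\beta+\rt A .
\]
Fix $\zeta\in C_c^\infty(\Omega)\setminus\{0\}$, and put $\varphi=\zeta e^{i\xi\cdot x/\sqrt\eta}$ and $h=S_\eta\varphi$. The three quantities $h-\varphi$, $\eta\nabla h$ and $\xi\varphi+i\sqrt\eta\,\nabla\varphi$ are uniformly $O(\sqrt\eta)$. Since $\xi\wedge(\beta\wedge\xi)=\beta$, we have in $L^2(\R^3)^3$
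\begin{align*}
hw^\eta&=h(Mf)^\eta+\nabla\big(-it\sqrt\eta\,\varphi+\eta h\psi^\eta\big)+o(1),\\
hw^\eta&=\rt\big(-i\sqrt\eta\,\varphi\,\beta\wedge\xi+\eta hA^\eta\big)+o(1).
\end{align*}
Let $j=hf^\eta=\eta\rt(h(Mf)^\eta)\in Z_\eta$. The first line gives $\Gamma_\eta j=\mathbb P(hw^\eta)+o(1)$. The second then shows that $\Gamma_\eta j=hw^\eta+o(1)$ and that $\Gamma_\eta j\cvw0$.

Write any $j'\in Z_\eta$ as $\eta\rt m'$, according to \eqref{magn}. As $h$ is constant on each cube $\eta(n+Y')$, equation \eqref{celleq} gives
\[
z\int K_\eta j\cdot j'=z\int\Gamma_\eta j\cdot m'=z\int hw^\eta\cdot m'+o(1)\|j'\|=\int j\cdot j'+o(1)\|j'\| .
\]
Finally $\|j\|\to\|\zeta\|\,\|f\|_\Sigma\neq0$. Hence $z\in\sres$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}(iii)]
Rescale the period to $1$, and split the field $m$ of \eqref{magn} into its parts $m_n$ in the different cells. The quadratic form of $K_\eta$ is $\sum_{n,n'}(\mathbb Pm_n,m_{n'})_{L^2}$. The diagonal terms give the form of a direct sum of copies of $K_\Sigma$.

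Let $\rho$ be a fixed radial mollifier supported in $\{|y|<1/8\}$. The field $\mathbb Pm_n$ is harmonic off the support of $m_n$. By the mean value property, the terms with $n\ne n'$ do not change when each $m_n$ is replaced by $\rho*m_n$. These fields have disjoint supports, so the modulus of the off-diagonal sum is at most
\[
2\sum_n\|\rho*m_n\|^2\le2\|\rho\|^2\sum_n\|m_n\|_{L^1}^2\le2\|\rho\|^2d^3\|m\|^2\le C_0d^5\|j\|^2 .
\]
Thus $\operatorname{spec}K_\eta$ lies within $C_0d^5$ of $\operatorname{spec}K_\Sigma$ for every $\eta$, and the claim follows.
\end{proof}

\subsection{Stability outside the resonant set}
Let $z\notin\sres$. Then $z$ is admissible by Theorem \ref{stab}(ii). Suppose that along a sequence $\eta\to0$ there are fields $F=F_\eta$ with
\begin{equation}\label{sing}
\|F\|_\eta\to1,\qquad\|a_\eta(F,\cdot)\|^*_\eta\to0 .
\end{equation}
We derive a contradiction in four steps.

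\para{Step 1: $F\cvw0$ in $\HH$.}
For fixed $\Phi\in\HH$, Proposition \ref{key} gives $a_0(F,\Phi)=a_\eta(F,R_\eta\Phi)+o(1)\to0$. By Lemma \ref{unique}, every weak limit point is zero.

\para{Step 2: $F\to0$ in $L^2_{\rm loc}(B)$.}
Let $0\le\zeta\in C_c^\infty(B)$. Write $\zeta F=\nabla p+w$, with $p\in H^1_0(B)$ and with $w\in H_0(\rt,B)$ divergence-free. Such fields $w$ embed compactly in $L^2$, so $w\to0$ in $L^2$ by Step 1. As $\|F\|_{\Sigma_\eta}\le C\eta$, we get $\|\nabla p\|_{\Sigma_\eta}\to0$. By \eqref{split} there is $p'\in H^1_0(\Omega)$ with $\nabla p'=\nabla p$ in $\Sigma_\eta$ and $\|\nabla p'\|\to0$.

The field $\Phi=\nabla(p-p')$ is curl-free, vanishes in $\Sigma_\eta$ and has zero tangential trace. It equals $\zeta F+o(1)$ in $L^2$, so $\|\Phi\|_\eta\le C$. The claim follows from
\[
o(1)=a_\eta(F,\bar\Phi)=-k^2\int_{B\setminus\Sigma_\eta}\eps_\eta\,\zeta|F|^2+o(1).
\]

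\para{Step 3: localization.}
Testing with $\zeta_1^2\bar F$, for real $\zeta_1\in C_c^\infty(B\setminus\overline\Omega)$, shows that $\rt F\to0$ in $L^2_{\rm loc}(B\setminus\overline\Omega)$. Take $\zeta\in C_c^\infty(B)$ equal to $1$ near $\overline\Omega$. Then
\[
a_{\rm vac}((1-\zeta)F,\Phi)=a_\eta(F,(1-\zeta)\Phi)+\int_B\big(\rt F\cdot(\nabla\zeta\wedge\Phi)-(\nabla\zeta\wedge F)\cdot\rt\Phi\big),
\]
and the right side is $o(1)\|\Phi\|_\HH$. Hence $(1-\zeta)F\to0$ in $\HH$. Replacing $F$ by $\zeta F$, we keep \eqref{sing}. Now $F$ has compact support in $B$ and $\|F\|\to0$, so that
\begin{equation}\label{static}
\int\rt F\cdot\rt\Phi-z\eta^{-2}\int_{\Sigma_\eta}F\cdot\Phi=o(1)\|\Phi\|_\eta\qquad\text{uniformly in }\Phi .
\end{equation}

\para{Step 4: reduction to magnetostatics.}
By \eqref{split}, $\eta^{-1}F=j+\nabla p$ in $\Sigma_\eta$, where $j\in Z_\eta$ and $\nabla p$ are bounded in $L^2$. The choice $\Phi=\eta\nabla\bar p$ in \eqref{static} gives $\|\nabla p\|_{\Sigma_\eta}\to0$.

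Next apply \eqref{static} to $T_\eta\Phi$, with $\Phi\in C_c^\infty(\R^3)^3$. Using $\eta^{-1}j=\rt\Gamma_\eta j$, \eqref{gauge} and Sobolev's inequality, we obtain
\[
\int_{\R^3}(\rt F-z\Gamma_\eta j)\cdot\rt\Phi=o(1)\|\nabla\Phi\| .
\]
This extends to $\Phi\in\dot H^1(\R^3)^3$. Every divergence-free $L^2$ field is the curl of such a $\Phi$ with $\|\nabla\Phi\|=\|\rt\Phi\|$. Therefore $\|\rt F-z\Gamma_\eta j\|\to0$. In particular $\Gamma_\eta j\cvw0$, and for all $j'\in Z_\eta$,
\[
z\int K_\eta j\cdot j'=\int\rt F\cdot\Gamma_\eta j'+o(1)\|j'\|=\eta^{-1}\int F\cdot j'+o(1)\|j'\|=\int j\cdot j'+o(1)\|j'\| .
\]
Since $z\notin\sres$, Definition \ref{defres} forces $\|j\|\to0$. Then $\|\rt F\|\to0$ and $\eta^{-1}\|F\|_{\Sigma_\eta}\to0$, which contradicts \eqref{sing}. This proves the ``if'' part of Theorem \ref{stab}(i).\qed

\subsection{Instability on the resonant set}
Let $j=j_\eta$ be as in Definition \ref{defres}, and let $A=z\eta^{-1}(-\Delta)^{-1}j$. Then $\dv A=0$ and $\rt A=z\Gamma_\eta j$, so $A\cvw0$ in $\dot H^1$. Hence $A\to0$ in $L^2(B)$. Being harmonic outside $\overline\Omega$, it also tends to zero with all its derivatives near $\partial B$.

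By \eqref{gauge}, $\eta^{-1}T_\eta A$ is bounded in $L^2(\Sigma_\eta)$, and its projection on $Z_\eta$ is $zK_\eta j$. By \eqref{split} there is $p$, bounded in $H^1_0(\Omega)$, such that $F=T_\eta A-\eta\nabla p$ satisfies $\eta^{-1}F=zK_\eta j$ in $\Sigma_\eta$. Thus $\|F\|_\eta\ge1-o(1)$. On the other hand $\|F\|_B\to0$ and $\rt\rt F=z\eta^{-1}j$. An integration by parts gives
\[
a_\eta(F,\Phi)=z\eta^{-1}\int_{\Sigma_\eta}(j-zK_\eta j)\cdot\Phi+o(1)\|\Phi\|_\HH=o(1)\|\Phi\|_\eta .
\]
So $c_\eta(z)\to\infty$ along the sequence. The proof of Theorem \ref{stab} is complete.\qed

\section{Proof of the main results}

\subsection{Upper bounds}
We prove Theorem \ref{main}(i) and (ii). Let $z\notin\sres$. By Theorem \ref{stab}, $z$ is admissible and $c_\eta(z)\le C$ for small $\eta$. In particular \eqref{Peta} is uniquely solvable.

To see that $z$ is regular, take $\ell\in\HH'$. The solutions of $a_\eta(F_\eta,\cdot)=\ell$ satisfy $\|F_\eta\|_\eta\le C$, so a subsequence converges weakly in $\HH$ to some $F$. For $\Phi\in\HH$ we have $R_\eta\Phi\cvw\Phi$ in $\HH$, by \eqref{R}, \eqref{Rloc} and $\langle P\rangle=I_3$. Then \eqref{cons} gives
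\[
a_0(F,\Phi)=\lim a_\eta(F_\eta,R_\eta\Phi)=\lim\ell(R_\eta\Phi)=\ell(\Phi).
\]
Together with Lemma \ref{unique}, this shows that $a_0$ is invertible. The estimates in (i) and (ii) now follow from Proposition \ref{error} and Lemmas \ref{volume}(i) and \ref{smooth}.

It remains to remove the averages in (ii). We claim that
\begin{equation}\label{mult}
\big\|(|P|+|Q|)\,u\big\|_Y\le C\|u\|_{H^1(Y)} .
\end{equation}
For $Q\in H^1_\sharp$ this is Sobolev's inequality. The function $\chi_l$ is affine on each component of $\Sigma$ and harmonic outside the inclusions, so it is bounded by the maximum principle. Choose a smooth periodic $\chi^0$ equal to $\chi_l$ on $\Sigma$. Testing the Laplace equation with $(\chi_l-\chi^0)u^2$, for real $u\in C_c^\infty(\R^3)$, gives $\|u\nabla\chi_l\|\le C\|u\|_{H^1(\R^3)}$. Then \eqref{mult} follows by extension and density.

Extend $U|_\Omega$ to $\tilde U\in H^1(\R^3)^6$. In the cells with $n\in I_\eta$, apply \eqref{mult}, rescaled, to $U-U_n$; the total contribution is $O(\eta)$. In the other cells meeting $\Omega$, apply it to $\tilde U$; the total contribution is $O(\eta^{1/2})$.\qed

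\subsection{The boundary layer}
We prove Theorem \ref{main}(iii). By Lemma \ref{H1}, $E$ has an exterior trace $E^+$ on $\partial\Omega$.

\para{Step 1: $E^+\ne0$.}
Suppose that $E^+=0$. If $\Im z>0$, the energy identity in $\Omega$ gives $\int_\Omega(\Im\muef)H\cdot\bar H=0$. Then $U=0$ in $\Omega$, hence everywhere by Lemma \ref{unique}. So the entire solution $U^{\rm inc}$ is outgoing and must vanish, a contradiction.

If $U^{\rm inc}$ is a plane wave with electric polarization $b$, uniqueness for the exterior Dirichlet problem for the Helmholtz equation shows that $E$ is parallel to $b$ in the unbounded component of $\R^3\setminus\overline\Omega$. The tangential field $E^\infty$ is then parallel to $b$, so it vanishes. Hence $E=E^{\rm inc}$ in that component, which contradicts $E^+=0$.

\para{Step 2: blow-up.}
Assume that $\|E_\eta-E\|^2_{B\setminus\Omega}=o(\eta)$ along a sequence. Let $D=\{|y|<4\}$ and $L_\eta=\{\dist(\cdot,\partial\Omega)<4\eta\}$. By Fubini's theorem,
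\[
\int_{\partial\Omega}\int_D|g(x+\eta y)|^2\,dy\,d\sigma(x)\le C\eta^{-1}\|g\|^2_{L_\eta}.
\]
By \eqref{err1}, \eqref{Rloc} and Lemma \ref{H1}, the part of $\|E_\eta\|_\eta^2$ coming from $L_\eta$ is $O(\eta)$. So the fields $v^x_\eta(y)=E_\eta(x+\eta y)$ satisfy
\begin{gather*}
\int_{\partial\Omega}\int_D\Big(|v_\eta^x|^2+\eta^{-2}|\rt v^x_\eta|^2+\eta^{-2}1_{\Sigma_\eta}(x+\eta y)|v^x_\eta|^2\Big)dy\,d\sigma\le C,\\
\int_{\partial\Omega}\int_D1_{\R^3\setminus\Omega}(x+\eta y)\,|v_\eta^x-E^+(x)|^2\,dy\,d\sigma\to0 .
\end{gather*}
The second line uses our assumption and the continuity of traces under translations, for an $H^1$ extension of the exterior field.

Along a subsequence, the inner integral of the second line tends to zero for almost every $x$. By Fatou's lemma we can fix such an $x$ with $E^+(x)\ne0$, and a further subsequence along which the inner integral of the first line is bounded. We may also assume that $v_\eta^x\cvw v$ in $L^2(D)$, that the shifted lattices $\Z^3-x/\eta$ converge, and that the pattern of occupied cells near $D$ is constant.

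Let $\nu$ be the outer normal at $x$, and let $\Sigma_*$ be the union of the limit inclusions. The occupied cells lie in $\{y\cdot\nu\le0\}$, and they include the closed cell $Y_*\subset D$ which contains $-2\nu$. Put $\eps_*=1$ for $y\cdot\nu>0$ and $\eps_*=\eps_e$ for $y\cdot\nu<0$. In $D$ we have
\[
\rt v=0,\qquad v=0\ \text{in }\Sigma_*,\qquad\dv(\eps_*v)=0\ \text{off }\overline{\Sigma_*},\qquad v=E^+(x)\ \text{for }y\cdot\nu>0 .
\]

\para{Step 3: contradiction.}
Define $b\ne0$ by $\nu\wedge b=\nu\wedge E^+(x)$ and $\eps_e\,\nu\cdot b=\nu\cdot E^+(x)$. The field $(v-b)1_{\{y\cdot\nu<0\}}$ is curl-free and divergence-free in $D\setminus\overline{\Sigma_*}$, hence analytic there. The faces of the cells meeting the segment $[-2\nu,2\nu]$ connect $\partial Y_*$ to $\{y\cdot\nu>0\}$ within this set. Thus $v=b$ in the component of $Y_*\setminus\overline{\Sigma_*}$ which contains $\partial Y_*$.

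Now $v=\nabla p$ with $p\in H^1(D)$, and $p$ is locally constant in $\Sigma_*$. Comparing traces, we see that $b\cdot y$ is constant on a connected component of $\partial\Sigma_*$. A closed surface is not contained in a plane, so $b=0$. This contradiction proves Theorem \ref{main}(iii).\qed

\subsection{Vanishing losses}

\begin{proof}[Proof of Theorem \ref{lossless}(i)]
Let $F\in\HH$, $r=\|a_\eta(F,\cdot)\|_\eta^*$ and $t=\eta^{-1}\|F\|_{\Sigma_\eta}$. Comparing $a_\eta$ with the same form at the parameter $i\notin\sres$, we get
\[
\|F\|_\eta\le c_\eta(i)\,(r+|z-i|\,t)\le C(r+t).
\]
The imaginary part of $a_\eta(F,\bar F)$ and \eqref{tau} give $t^2\,\Im z\le r\|F\|_\eta$. By Young's inequality, $c_\eta(z)\le C/\Im z$ for bounded $z$ and for $\eta$ below a threshold independent of $z$. We conclude with Proposition \ref{error}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lossless}(ii)]
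We first use conservation of energy to write the squared error as a linear function of the error. We then move the integral into the upper half-plane, where (i) applies.

The regular values form a relatively open subset of $\C^+$, which contains $\{\Im z>0\}$ by Theorem \ref{main}. Choose a compact interval $I\subset(0,\infty)$ of regular values whose interior contains $[z_1,z_2]$, and put $\Lambda=I+i[0,1]$. For small $\eta$, the forms $a_\eta$ and $a_0$ are invertible at every point of $\Lambda$; for $a_\eta$ and real $z$ this was noted after Lemma \ref{unique}. Hence $E_\eta(z)$ and $E(z)$ are holomorphic near $\Lambda$, with values in $\HH$. Let $u(z)$ be the tangential trace of $E_\eta(z)-E(z)$ on $\partial B$. By (i), in the trace norm,
\begin{equation}\label{ubound}
\|u(x+i\gamma)\|\le C\eta/\gamma\qquad(x\in I,\ 0<\gamma\le1).
\end{equation}

For real $z=x\in I$, all the coefficients are real and symmetric. Testing each problem with the conjugate of its solution and using \eqref{tau}, we obtain
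\[
k\|\mathcal FE_\eta\|_{S^2}^2=-\Im\ell^{\rm inc}(\bar E_\eta),\qquad k\|\mathcal FE\|_{S^2}^2=-\Im\ell^{\rm inc}(\bar E).
\]
Both $\mathcal F$ and $\ell^{\rm inc}$ act on tangential traces, and $\mathcal Fu=E_\eta^\infty-E^\infty$. Subtracting the two identities gives
\[
k\|E^\infty_\eta(x)-E^\infty(x)\|^2_{S^2}=\Re\,L_x(u(x)),\qquad
L_x(u):=-i\,\overline{\ell^{\rm inc}(\bar u)}-2k\int_{S^2}\mathcal Fu\cdot\overline{\mathcal FE(x)} .
\]
The functional $L_x$ is complex linear and bounded. It is smooth in $x$ and does not depend on $\eta$.

Take a smooth $\zeta\ge0$, supported in the interior of $I$ and equal to $1$ on $[z_1,z_2]$. Put $g(x)=\zeta(x)L_x$ and
\[
h(\gamma)=\int_I\big(g(x)+i\gamma g'(x)\big)\,u(x+i\gamma)\,dx .
\]
Since $\partial_\gamma u=i\partial_xu$, an integration by parts gives $h'(\gamma)=\gamma\int_Ig''(x)\,u(x+i\gamma)\,dx$. By \eqref{ubound}, $|h(1)|\le C\eta$ and $|h'(\gamma)|\le C\eta$ for $0<\gamma\le1$. Therefore
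\[
k\int_{z_1}^{z_2}\|E_\eta^\infty(x)-E^\infty(x)\|^2_{S^2}\,dx\le\Re\,h(0)\le C\eta .\qedhere
\]
\end{proof}

\end{document}
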